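\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\P}{\mathscr{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\ys}{\mathsf{y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\coef}{\mathbf{a}}
\newcommand{\rt}{\mathbf{b}}
\newcommand{\lie}{\mathfrak{h}}
\newcommand{\pr}{\bar{p}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aut}{Aut}
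\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}

\title{Winding numbers and supersolvable toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bibby, Cohen and Delucchi proved that the bundles attached to a supersolvable toric arrangement have braid monodromy. They also proved that, in the strictly supersolvable case, the braids are pure and their homology classes determine the lower central series Lie algebra and the cohomology ring. We give a short proof of these results, over the integers, from textbook facts. The Lie relations hold because the fundamental group of a $2$-torus is abelian, and the cohomology relations hold because $\C\smallsetminus\{0,1\}$ has no second cohomology. Neither computation uses braid groups, and neither depends on the other.
\end{abstract}

\maketitle

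\tableofcontents

\section{Introduction}

\subsection{Background}
Fiber-type hyperplane arrangements \cite{FR} have complements that are built, like configuration spaces of the plane \cite{FN}, from a succession of bundles with punctured planes as fibers. Cohen \cite{cohen} showed that these bundles are pullbacks of configuration space bundles. Bibby and Delucchi \cite{BD} introduced supersolvable and strictly supersolvable abelian arrangements, and extended Cohen's result to the latter.

The main result of Bibby, Cohen and Delucchi \cite{BCD} has two halves. The first says that the bundles of every supersolvable abelian arrangement are pulled back from configuration spaces, so that in the toric case their monodromy factors through the Artin representation. The second says that, for a strictly supersolvable toric arrangement, the effect of the pullback maps on first homology determines both the lower central series (LCS) Lie algebra of the fundamental group and the cohomology ring, which is Koszul. For the cohomology of general toric arrangements see \cite{CDDMP}, and for an associated graded version see \cite{BR}.

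The proof in \cite{BCD}, the only one known to us, draws on a good deal of earlier work. The first half uses results of \cite{BD,FN,CSmono}. The Lie algebra is obtained, as for hyperplanes \cite{CCX}, from Kohno's computation for the pure braid group \cite{Kohno} and the Falk--Randell theorem on almost-direct products \cite{FR}. The cohomology ring is then deduced from the Lie algebra. That step uses asphericity of the complement, the homology of iterated semidirect products \cite{CSchain}, the Fox calculus and Gr\"obner basis computations of \cite{almost}, and a passage from rational to integer coefficients.

\subsection{Overview and structure of the paper}
We prove both halves without assuming any of these results. Apart from elementary topology and algebra, we use the generation of the braid group by half twists, the Leray--Hirsch theorem, and the Magnus--Witt theorem on free groups. Each is stated where it is needed.

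Section \ref{sec:arr} proves the pullback theorem for abelian arrangements (Theorem \ref{thm:pullback}, which is \cite[Theorem 2.5.1]{BCD}). Section \ref{sec:toric} derives the toric version and the factorization of the monodromy (Theorems \ref{thm:toric} and \ref{thm:mono}, which are \cite[Theorem 3.1.1, Proposition 3.2.3]{BCD}). The maps here are those of \cite{BCD}. The saving in this half is that short direct verifications replace the cited results.

The main simplification is in Section \ref{sec:strict}. In the strict case, each bundle is the complement in $X\times\C$ of the disjoint graphs of functions $b_1,\dots,b_n$. We work with the winding number classes $u_q$ of $y-b_q$ and $\lambda_{q,r}$ of $b_q-b_r$. If $e_q$ is the meridian of the $q$-th graph and $\xi\in H_1(X)$, all the relations are
\[
\Bigl[\xi+\sum_{r\ne q}\langle\lambda_{q,r},\xi\rangle e_r,\ e_q\Bigr]=0
\qquad\text{and}\qquad
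(u_q-\lambda_{q,r})(u_r-\lambda_{q,r})=0 .
\]
The first comes from a thin torus around a graph, and the second from the function $(y-b_q)/(b_r-b_q)$, which omits $0$ and $1$. They yield the LCS Lie algebra (Theorem \ref{thm:lie}), the cohomology ring (Theorem \ref{thm:ring}) and its Koszulity (Corollary \ref{cor:koszul}). These are \cite[Theorem 4.1.2, Theorem 4.2.1, Corollary 4.2.2]{BCD}, with the cohomology relations now in closed form. Section \ref{sec:C} illustrates this in type C. We do not revisit the applications in \cite{BCD} to linearity and topological complexity.

The devices we combine are classical. The cohomology argument follows Arnol'd's treatment of configuration spaces \cite{arnold}, with his relation read as a Steinberg relation. Leray--Hirsch is also used in \cite{almost}, to show generation in degree one, and an additive tensor decomposition appears in \cite{BD}. Commuting meridians and longitudes are borrowed from link theory \cite{Milnor,PS}. Lemma \ref{lem:FR} is the case of \cite[Theorem 3.1]{FR} with free kernel. We prove it using the augmentation ideal, a tool applied to such groups in \cite{MW,Papadima}.

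\section{Arrangements and configuration spaces}\label{sec:arr}

\subsection{Supersolvable arrangements}
Let $\G=\R^m/\Lambda$ be a connected abelian Lie group, where $m>0$ and $\Lambda$ is discrete. A nonzero $\chi\in\Z^d$ defines the subgroup $H_\chi=\{t\in\G^d\mid\sum\chi_it_i=0\}$. An \textbf{abelian arrangement} $\A$ is the set of connected components of finitely many $H_\chi$, and $M(\A)$ is the complement of their union. It is \textbf{toric} if $\G=\C^\times$.

A subgroup $Y\subseteq\G^d$ is \textbf{admissible} if it is the last factor $0\times\G$ after a change of basis of $\Z^d$. Fix such coordinates $(x,y)\in\G^{d-1}\times\G$. The components of the $H_\chi$ with $\chi_d=0$ have the form $H'\times\G$. They make up the subarrangement $\A_Y$, and the sets $H'$ make up an arrangement $\A/Y$ in $\G^{d-1}$. Forgetting $y$ gives a map $\pr\colon M(\A)\to M(\A/Y)$.

We keep the terminology of \cite{BD,BCD}, which refers to the poset $\P(\A)$ of components of intersections of members of $\A$.

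\begin{definition}[cf.\ {\cite[Definition 2.2.1]{BCD}}]
The subposet $\P(\A_Y)$ is an \textbf{M-ideal} if every component of the intersection of two distinct members of $\A\smallsetminus\A_Y$ lies in a member of $\A_Y$. It is a \textbf{TM-ideal} if moreover each member of $\A\smallsetminus\A_Y$ meets $Y$ in a connected set. The arrangement $\A$ is \textbf{(strictly) supersolvable} if $d=0$, or if there is an admissible $Y$ such that $\P(\A_Y)$ is a (T)M-ideal and $\A/Y$ is (strictly) supersolvable.
\end{definition}

We allow $\A_Y=\A$, so arrangements need not be essential.

\subsection{Bundles of punctures}
Let $\Conf_k(\G)$ be the space of $k$-tuples of distinct points of $\G$. For a composition $\kk=(k_1,\dots,k_l)$ of $k$, let $\Conf^{\kk}(\G)$ be its quotient by $\Sigma_{k_1}\times\dots\times\Sigma_{k_l}$. A point of the quotient is a list of disjoint sets of sizes $k_1,\dots,k_l$. For a continuous map $g\colon X\to\Conf^{\kk}(\G)$, put
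\[
E(g)=\{(x,y)\in X\times\G\mid y\text{ is not one of the $k$ points of }g(x)\}.
\]
The projection of $E(\id)$ is the map $\pi\colon\Conf^{(\kk,1)}(\G)\to\Conf^{\kk}(\G)$ that forgets the last point. So $E(g)\to X$ is, by definition, the pullback of $\pi$ along $g$. The next lemma is the case of the Fadell--Neuwirth theorem that we need.

\begin{lemma}\label{lem:bundle}
The projection $E(g)\to X$ is a fiber bundle.
\end{lemma}
\begin{proof}
Near $x_0\in X$, write the points of $g(x)$ as $z_i+v_i(x)$, with $z_i\in\G$, with $v_i$ continuous into $\R^m$, and with $v_i(x_0)=0$. Choose Lipschitz functions $\varphi_i\colon\G\to\R$ with $\varphi_i(z_j)=\delta_{i,j}$, and set
\[
h_x(y)=y+\sum_i\varphi_i(y)v_i(x).
\]
For $x$ near $x_0$, this lifts to the identity of $\R^m$ plus a $\Lambda$-periodic map with Lipschitz constant at most $1/2$. By the contraction principle, $h_x$ is bijective and $h_x^{-1}(y)$ is continuous in $(x,y)$. Since $h_x(z_i)=z_i+v_i(x)$, the map $(x,y)\mapsto(x,h_x(y))$ is a local trivialization.
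\end{proof}

\begin{theorem}\label{thm:pullback}
Let $\A$ be an abelian arrangement and $\P(\A_Y)$ an M-ideal. There are a composition $\kk$ and a continuous map $g\colon M(\A/Y)\to\Conf^{\kk}(\G)$ with $M(\A)=E(g)$. Thus $\pr$ is a fiber bundle, the pullback of $\pi$ along $g$. For a TM-ideal, $\kk=(1,\dots,1)$.
\end{theorem}
\begin{proof}
Multiplication by a nonzero integer is a finite covering of $\G$, as $\G$ is a product of lines and circles. If $\chi_d\neq0$, the projection $H_\chi\to\G^{d-1}$ is a pullback of multiplication by $\chi_d$. Hence the members $H_1,\dots,H_l$ of $\A\smallsetminus\A_Y$ are finite coverings of $\G^{d-1}$, of degrees $k_i=|H_i\cap Y|$. For a TM-ideal these finite sets are connected, so $k_i=1$.

Let $g(x)$ be the list of the fibers of $H_1,\dots,H_l$ over $x\in M(\A/Y)$. They are disjoint, since a point $(x,y)$ on two of the $H_i$ lies on a member of $\A_Y$. Local sections of the coverings give continuous local lifts of $g$ to $\Conf_k(\G)$, so $g$ is continuous. Finally, $(x,y)\in M(\A)$ means precisely that $x\in M(\A/Y)$ and $y$ is not a point of $g(x)$.
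\end{proof}

\section{Toric arrangements}\label{sec:toric}

\subsection{Coefficient and root maps}
Let $\A$ be toric, let $\P(\A_Y)$ be an M-ideal, and put $\B=\A/Y$. In multiplicative notation, $H_i$ has an equation $y^{k_i}=\mu_ix^{\mathbf m_i}$, with $\mathbf m_i\in\Z^{d-1}$ and $\mu_i$ a root of unity. Put $n=1+\sum k_i$. The \textbf{coefficient map} $\coef$ sends $x\in M(\B)$ to the set of roots of $y\prod_i(y^{k_i}-\mu_ix^{\mathbf m_i})$. For a TM-ideal, the \textbf{root map} is $\rt(x)=(0,\mu_1x^{\mathbf m_1},\dots,\mu_lx^{\mathbf m_l})$.

\begin{theorem}\label{thm:toric}
The bundle $\pr\colon M(\A)\to M(\B)$ is the pullback of the corresponding bundle $\pi$ along each of the following maps:
\begin{enumerate}
\item $(g,\{0\})\colon M(\B)\to\Conf^{(\kk,1)}(\C)$;
\item $\coef\colon M(\B)\to\Conf^{(n)}(\C)=\Conf_n(\C)/\Sigma_n$;
\item $\rt\colon M(\B)\to\Conf_n(\C)$, if $\P(\A_Y)$ is a TM-ideal.
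\end{enumerate}
\end{theorem}
\begin{proof}
Each map adjoins $0$ to the points of $g(x)$ and regroups them. So each is continuous, and its space $E(\,\cdot\,)\subseteq M(\B)\times\C$ equals $E(g)\subseteq M(\B)\times\C^\times$.
\end{proof}

\subsection{Monodromy}
Let $X$ be path-connected and $a\colon X\to\Conf^{(n)}(\C)$ continuous. The bundle $E(a)\to X$ has the section
\begin{equation}\label{eq:section}
s(x)=\Bigl(x,\ \sqrt{-1}\,\bigl(1+\max_{z\in a(x)}|z|\bigr)\Bigr).
\end{equation}
(A quarter turn deforms it to the section used in \cite{BCD}.) The homotopy sequence therefore splits:
\begin{equation}\label{eq:split}
\pi_1(E(a))=F_n\rtimes\pi_1(X),
\end{equation}
where the free group $F_n$ is the fundamental group of the fiber. The \textbf{monodromy} is the right action $\ell\mapsto s(\gamma)^{-1}\,\ell\, s(\gamma)$ of $\pi_1(X)$ on $F_n$.

The braid group $B_n=\pi_1(\Conf^{(n)}(\C),\{1,\dots,n\})$ is generated by the loops $\sigma_i$ that rotate $i$ and $i+1$ counterclockwise by half a turn about their midpoint \cite[Chapter 1]{Birman}. The \textbf{Artin representation} $\alpha_n$ is the right action of $B_n$ on $F_n=\langle\ys_1,\dots,\ys_n\rangle$ in which $\sigma_i$ acts by
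\begin{equation}\label{eq:artin}
\ys_i\mapsto\ys_i\ys_{i+1}\ys_i^{-1},\qquad \ys_{i+1}\mapsto\ys_i,\qquad \ys_j\mapsto\ys_j\quad(j\ne i,i+1).
\end{equation}
Its restriction to the pure braid group $P_n=\pi_1(\Conf_n(\C))$ is denoted $\hat\alpha_n$. As usual, groups at different basepoints are identified by transport along a fixed path of configurations.

\begin{theorem}\label{thm:mono}
The monodromy of $\pr\colon M(\A)\to M(\B)$ is $\alpha_n\circ\coef_\sharp$, where $\coef_\sharp$ is the induced map of fundamental groups. For a TM-ideal, it is $\hat\alpha_n\circ\rt_\sharp$.
\end{theorem}
\begin{proof}
By homotopy lifting, a loop $\ell_0$ in the fiber can be dragged along a loop $\gamma$ of the base, through loops $\ell_t$ in $\C\smallsetminus\coef(\gamma(t))$ based on the section. For any such family, $\ell_1\simeq s(\gamma)^{-1}\ell_0\,s(\gamma)$. The same family drags $\ell_0$ along $\coef\circ\gamma$ in $E(\id)$. So it suffices to verify the classical fact that $E(\id)$ has monodromy \eqref{eq:artin}.

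The \emph{lasso} of a disk runs from the section horizontally, then straight down to the top of the disk, once counterclockwise around it, and back. Let $\ys_j$ be the lasso of a small disk about $j$. During $\sigma_i$, the point starting at $i+1$ never has another point directly above it, so its lasso is dragged from $\ys_{i+1}$ to $\ys_i$. The lassos $\ys_j$ with $j\neq i,i+1$ return to themselves. So does the lasso $\ys_i\ys_{i+1}$ of the disk of radius $3/4$ about $i+1/2$. These three facts are equivalent to \eqref{eq:artin}.

For a TM-ideal, $\rt$ lifts $\coef$, which gives the last assertion.
\end{proof}

\begin{corollary}
If $\A$ is a supersolvable toric arrangement, then $\pi_1(M(\A))$ is an iterated semidirect product of free groups, with actions given by braids. If $\A$ is strictly supersolvable, the braids are pure, and the product is almost-direct: the actions on the abelianized free groups are trivial.
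\end{corollary}
\begin{proof}
Iterate \eqref{eq:split} and Theorem \ref{thm:mono}. By \eqref{eq:artin}, a braid acts on $H_1(F_n)$ through its permutation.
\end{proof}

\section{Strictly supersolvable toric arrangements}\label{sec:strict}

\subsection{Winding numbers and homological root homomorphisms}
All homology and cohomology is integral. For a continuous function $f$ with values in $\C^\times$, let $[f]\in H^1$ be the pullback of the standard generator of $H^1(\C^\times)$. Its value on a loop is the winding number of $f$. Thus $[ff']=[f]+[f']$, and constants have class zero. Also $[f]^2=0$, since $H^2(\C^\times)=0$.

Let $X$ be a connected manifold, let $\rt=(b_1,\dots,b_n)\colon X\to\Conf_n(\C)$ be continuous, and let $\pr\colon E=E(\rt)\to X$ be the projection. Put
\[
u_q=[y-b_q]\in H^1(E),\qquad \lambda_{q,r}=\lambda_{r,q}=[b_q-b_r]\in H^1(X)\quad(q\ne r).
\]
Let $e_q\in H_1(E)$ be the class of a small counterclockwise circle about $b_q$ in a fiber, so that $\langle u_r,e_q\rangle=\delta_{q,r}$. On the section \eqref{eq:section}, the function $y-b_q$ has positive imaginary part, so $s^*u_q=0$. By \eqref{eq:split}, $H_1(E)$ is generated by $s_*H_1(X)$ and the $e_q$. Checking on these generators gives
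\begin{equation}\label{eq:H1}
c=s_*\pr_*c+\sum_r\langle u_r,c\rangle e_r\qquad\text{for all }c\in H_1(E),
\end{equation}
and $H_1(E)=s_*H_1(X)\oplus\Z e_1\oplus\dots\oplus\Z e_n$. From now on we omit the injections $s_*$ and $\pr^*$ from the notation.

Applied to the bundles $\Conf_{k+1}(\C)\to\Conf_k(\C)$, this splitting shows that the classes $[z_q-z_r]$, $q<r$, form a basis of $H^1(\Conf_n(\C))$. Let $\{A_{q,r}\}$ be the dual basis. The \textbf{homological root homomorphism} $\rt_*\colon H_1(X)\to H_1(\Conf_n(\C))$ is then
\begin{equation}\label{eq:hrh}
\rt_*(\xi)=\sum_{q<r}\langle\lambda_{q,r},\xi\rangle A_{q,r}.
\end{equation}
So $\rt_*$ and the classes $\lambda_{q,r}$ are the same data.

Now let $\A=\A_d$ be a strictly supersolvable toric arrangement, with successive quotients $\A_{d-1},\dots,\A_0$. By Theorem \ref{thm:toric} there are coordinates $x_1,\dots,x_d$ and root maps
\[
\rt_j=(b_{1,j},\dots,b_{n_j,j})\colon M(\A_{j-1})\to\Conf_{n_j}(\C)\quad\text{with}\quad M(\A_j)=E(\rt_j),
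\]
where $M(\A_0)$ is a point. Denote the classes at stage $j$ by
\[
u_{q,j}=[x_j-b_{q,j}],\qquad \lambda^j_{q,r}=[b_{q,j}-b_{r,j}],\qquad e_{q,j}.
\]
By induction, the $u_{q,j}$ and the $e_{q,j}$ are dual bases of $H^1(M(\A))$ and $H_1(M(\A))$. Each $\lambda^j_{q,r}$ is a combination of the $u_{p,i}$ with $i<j$. By \eqref{eq:hrh}, the coefficients are the matrix entries of $(\rt_j)_*$.

\subsection{Lower central series Lie algebra}
For a group $G$, put $\Gamma_1G=G$ and $\Gamma_{k+1}G=[\Gamma_kG,G]$. The commutator $[g,h]=ghg^{-1}h^{-1}$ makes $\lie(G)=\bigoplus_k\Gamma_kG/\Gamma_{k+1}G$ a graded Lie algebra over $\Z$, generated by $H_1(G)$. We write $\lie(X)$ for $\lie(\pi_1(X))$.

We use the Magnus--Witt theorem \cite[Chapter 5]{MKS}: if $F$ is free of rank $n$ and $J\subset\Z[F]$ is the augmentation ideal, then $\Gamma_kF=F\cap(1+J^k)$, and $\lie(F)$ is the free Lie algebra $\LL[n]$ on a basis of $H_1(F)$.

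\begin{lemma}\label{lem:torus}
For $\xi\in H_1(X)$, we have $[\xi,e_q]=\sum_{r\ne q}\langle\lambda_{q,r},\xi\rangle\,[e_q,e_r]$ in $\lie(E)$.
\end{lemma}
\begin{proof}
Represent $\xi$ by a loop $\gamma$, and take $\epsilon>0$ smaller than all $|b_q-b_r|$, $r\neq q$, along $\gamma$. Consider the torus
\[
S^1\times S^1\to E,\qquad (t,w)\mapsto\bigl(\gamma(t),\ b_q(\gamma(t))+\epsilon w\bigr).
\]
Its second circle has class $e_q$. Its first circle, $w=1$, projects to $\gamma$. On that circle $y-b_q$ is constant, while $y-b_r=b_q-b_r+\epsilon$ has the same winding number as $b_q-b_r$. By \eqref{eq:H1}, its class is $\xi+\sum_{r\ne q}\langle\lambda_{q,r},\xi\rangle e_r$. The two circles commute in $\pi_1(E)$, so the bracket of their classes is zero.
\end{proof}

\begin{lemma}\label{lem:FR}
Let $G=F\rtimes Q$, where $F$ is free of finite rank and $Q$ acts trivially on $H_1(F)$. Then $\lie(G)=\lie(F)\rtimes\lie(Q)$.
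\end{lemma}
\begin{proof}
The group $G$ acts on the set $G/Q=F$, hence linearly on $\Z[F]$. Here $F$ acts by left multiplication and $Q$ by conjugation, so every $J^m$ is preserved. Let $U_k$ be the subgroup of those $g\in G$ with $(g-1)J^m\subseteq J^{m+k}$ for all $m\ge0$. Clearly $F\subseteq U_1$. Also $Q\subseteq U_1$, because $Q$ acts by ring automorphisms and is trivial on $J/J^2=H_1(F)$, which generates the ring $\bigoplus_m J^m/J^{m+1}$. So $G=U_1$, and the operator identity
\[
[g,h]-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}
\]
gives $\Gamma_kG\subseteq U_k$ by induction.

Letting $f\in F\cap\Gamma_kG$ act on $1\in\Z[F]$, we find $f-1\in J^k$. Hence $F\cap\Gamma_kG=\Gamma_kF$. The retraction $G\to Q$ restricts to a retraction $\Gamma_kG\to\Gamma_kQ$ with this kernel. So $\Gamma_kG=\Gamma_kF\rtimes\Gamma_kQ$ for every $k$, and the lemma follows on taking successive quotients.
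\end{proof}

Define a linear map $\theta_n\colon H_1(\Conf_n(\C))\to\Der(\LL[n])$ by letting $\theta_n(A_{q,r})$ send $e_q$ to $[e_q,e_r]$, send $e_r$ to $[e_r,e_q]$, and kill the other generators. These rules are the \textbf{infinitesimal pure braid relations}.

\begin{theorem}\label{thm:lie}
Let $\A$ be a strictly supersolvable toric arrangement. For each $j$,
\[
\lie(M(\A_j))=\LL[n_j]\rtimes\lie(M(\A_{j-1})),
\]
where $\xi\in H_1(M(\A_{j-1}))$ acts by $\theta_{n_j}((\rt_j)_*\xi)$. Thus $\lie(M(\A))$ is an iterated semidirect product of free Lie algebras. It is presented by the generators $e_{q,j}$ and the relations
\begin{equation}\label{eq:lierel}
[e_{p,i},e_{q,j}]=\sum_{r\ne q}\langle\lambda^j_{q,r},e_{p,i}\rangle\,[e_{q,j},e_{r,j}]\qquad(i<j).
\end{equation}
\end{theorem}
\begin{proof}
Put $X=M(\A_{j-1})$, $E=M(\A_j)$ and $n=n_j$. The group $H_1(F_n)$ injects into $H_1(E)$, on which conjugation is trivial. So Lemma \ref{lem:FR} applies to \eqref{eq:split} and gives the semidirect product. The action is given by Lemma \ref{lem:torus} and \eqref{eq:hrh}.

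Let $L_j$ be the Lie algebra presented by the generators and relations up to stage $j$, and assume inductively that $L_{j-1}=\lie(X)$. By \eqref{eq:lierel}, every generator of $L_j$ normalizes the image of $\LL[n]$, which is therefore an ideal. Hence the first of the linear maps $\LL[n]\oplus L_{j-1}\to L_j\to\lie(E)$ is onto. Their composite is bijective, so $L_j=\lie(E)$.
\end{proof}

\subsection{Cohomology ring}
We use the Leray--Hirsch theorem \cite[Theorem 4D.1]{Hatcher}: if finitely many homogeneous classes on the total space of a fiber bundle restrict to a $\Z$-basis of the cohomology of every fiber, then they form a basis of the cohomology of the total space over that of the base.

\begin{lemma}\label{lem:LH}
The $H^*(X)$-module $H^*(E)$ is free on $1,u_1,\dots,u_n$, and
\[
(u_q-\lambda_{q,r})(u_r-\lambda_{q,r})=0\qquad(q\ne r).
\]
\end{lemma}
\begin{proof}
The classes $1,u_1,\dots,u_n$ restrict to a basis on each fiber $\C\smallsetminus\{b_1(x),\dots,b_n(x)\}$, so Leray--Hirsch applies. The two factors in the relation are the classes of
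\[
f=\frac{y-b_q}{b_r-b_q}\qquad\text{and}\qquad 1-f=\frac{y-b_r}{b_q-b_r}.
\]
Both are pulled back along $f\colon E\to\C\smallsetminus\{0,1\}$, and $H^2(\C\smallsetminus\{0,1\})=0$.
\end{proof}

\begin{theorem}\label{thm:ring}
Let $\A$ be a strictly supersolvable toric arrangement. Then $H^*(M(\A))=\EE/\II$, where $\EE$ is the exterior algebra over $\Z$ on the $u_{q,j}$, and $\II$ is generated by
\begin{equation}\label{eq:ringrel}
(u_{q,j}-\lambda^j_{q,r})(u_{r,j}-\lambda^j_{q,r}),\qquad 1\le j\le d,\quad 1\le q<r\le n_j.
\end{equation}
In particular, the homological root homomorphisms determine the ring. The elements \eqref{eq:ringrel} form a quadratic Gr\"obner basis of $\II$.
\end{theorem}
\begin{proof}
Call a monomial \emph{standard} if it has at most one factor from each stage $j$. By Lemma \ref{lem:LH} and induction, there is a ring map $\EE/\II\to H^*(M(\A))$ that takes the standard monomials to a $\Z$-basis.

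Order the generators so that later stages are larger, and order monomials degree-lexicographically. Since $\lambda^j_{q,r}$ involves only earlier stages, \eqref{eq:ringrel} has leading term $u_{q,j}u_{r,j}$. So every nonstandard monomial is congruent modulo $\II$ to an integer combination of smaller monomials, and hence of smaller standard ones. Thus the standard monomials span $\EE/\II$, and the map is an isomorphism.

If an element of $\II$ had a standard leading monomial, this rewriting would produce a nontrivial linear relation among the standard monomials in $\EE/\II$. There is none, which is the Gr\"obner property.
\end{proof}

\begin{corollary}\label{cor:koszul}
The ring $R=H^*(M(\A))$ is Koszul: $\Tor^R_i(\Z,\Z)$ is concentrated in internal degree $i$ for all $i$. The same holds with any field in place of $\Z$.
\end{corollary}
\begin{proof}
We use a standard change of rings (cf.\ \cite[Chapter 2]{PP}), and induct on $d$ and then on $i$. The cases $d=0$ and $i=0$ are trivial. By Lemma \ref{lem:LH}, $R$ is free over $S=H^*(M(\A_{d-1}))$, and there is an exact sequence of graded $R$-modules
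\[
0\to\Z(-1)^{n_d}\to R\otimes_S\Z\to\Z\to0,
\]
where $(-1)$ raises degrees by one. Freeness gives $\Tor^R_i(\Z,R\otimes_S\Z)=\Tor_i^S(\Z,\Z)$, so
\[
\Tor^S_i(\Z,\Z)\to\Tor^R_i(\Z,\Z)\to\Tor^R_{i-1}(\Z,\Z)(-1)^{n_d}
\]
is exact. The outer terms lie in degree $i$ by induction. The argument is unchanged after tensoring $R$ and $S$ with a field.
\end{proof}

\begin{remark}
In \cite{BCD}, the quadratic part of $\II$ is described as the annihilator of the relations \eqref{eq:lierel}, viewed in $\bigwedge^2H_1(M(\A))$. This can be read off from our formulas. An alternating form that kills \eqref{eq:lierel} is determined by its values on the $e_{q,j}\wedge e_{r,j}$ with $q<r$, and these values are arbitrary. The form equal to $1$ on one such element and $0$ on the others is $u_{q,j}u_{r,j}+\lambda^j_{q,r}(u_{q,j}-u_{r,j})$, which is \eqref{eq:ringrel}.
\end{remark}

\section{Type C toric arrangements}\label{sec:C}
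In practice, one finds $\lambda^j_{q,r}$ by factoring $b_{q,j}-b_{r,j}$, as in \cite[\S6.2]{BCD}. Consider the type C arrangement, given by $x_i=\pm1$ and $x_j=x_i^{\pm1}$ for $i<j$. Put
\[
z_i=[x_i],\quad \rho_i=[x_i-1],\quad \eta_i=[x_i+1],\quad \alpha_{i,j}=[x_j-x_i],\quad \beta_{i,j}=[x_ix_j-1].
\]
The roots at stage $k$ are $0,1,-1,x_i,x_i^{-1}$ for $i<k$. Their classes $u$ are $z_k$, $\rho_k$, $\eta_k$, $\alpha_{i,k}$ and $\beta_{i,k}-z_i$, respectively.

For $i<j<k$, the roots $x_i$ and $x_j^{-1}$ differ by $x_j^{-1}(x_ix_j-1)$. So $\lambda=\beta_{i,j}-z_j$, and \eqref{eq:ringrel} becomes
\[
(\alpha_{i,k}+z_j-\beta_{i,j})(\beta_{j,k}-\beta_{i,j}).
\]
The roots $x_i$ and $x_i^{-1}$ differ by $x_i^{-1}(x_i-1)(x_i+1)$. So $\lambda=\rho_i+\eta_i-z_i$, and \eqref{eq:ringrel} becomes
\[
(\alpha_{i,k}+z_i-\rho_i-\eta_i)(\beta_{i,k}-\rho_i-\eta_i).
\]
In the same way, the fourteen kinds of pairs of roots give the fourteen families of relations in \cite[Theorem 7.2.2]{BCD}, with no need to compute the Lie algebra first.

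\end{document}
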